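\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{quest}{Question}
\newtheorem{dfn}{Definition}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Geodesic Triangles in Tree Space and\\ Convex Hulls in Euclidean Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cT_m$ be the space of rooted phylogenetic trees with $m$ leaves.
For every $m\ge5$ we construct three trees whose convex hull is not closed and does not contain their Fr\'echet mean. This answers a question of Lin, Sturmfels, Tang and Yoshida.
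The bound on $m$ is sharp, because convex hulls of finite sets are closed in every two-dimensional orthant space.
We also show that trees are the only thick Euclidean buildings in which all such hulls are closed.
\end{abstract}

\section{Introduction}

Let $X$ be a complete CAT(0) space. For $S\subset X$, write $\conv(S)$ for the smallest convex set containing $S$, and $\cconv(S)$ for its closure. If $g(S)$ denotes the union of the geodesics with both ends in $S$, then $\conv(S)=\bigcup_n g^n(S)$.

\subsection{}
In Euclidean space this union stabilizes.

\begin{thm*}[Carath\'eodory]
If $S\subset\bR^d$ is compact, then $\conv(S)=g^d(S)$. In particular, $\conv(S)$ is compact.
\end{thm*}

Berger \cite[Note 6.1.3.1]{Be03} asked whether the convex hull of three points in a Riemannian manifold is closed. Lytchak and Petrunin \cite{LP22} showed that this fails for generic metrics in dimension at least $3$. Their argument uses transversality for the curvature tensor, and does not apply to spaces glued from finitely many flat pieces.

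Such spaces arise in statistics. Let $\Omega$ be a finite flag simplicial complex. The \emph{orthant space} $\cF_\Omega$ is the union of the orthants $\cO_\sigma=\bR_{\ge0}^\sigma$, $\sigma\in\Omega$, with its length metric, which is CAT(0). The main example is the space $\cT_m$ of rooted trees with $m$ leaves, due to Billera, Holmes and Vogtmann \cite{BHV01}. It has dimension $m-2$.

The convex hull of three points is called a \emph{geodesic triangle}. Lin, Sturmfels, Tang and Yoshida proved that geodesic triangles in tree space can have arbitrarily large dimension, and posed the polyhedral form of Berger's question.

\begin{quest}[{\cite[\S3]{LSTY17}}]\label{q}
Is every geodesic triangle in an orthant space closed?
\end{quest}

The answer is no, and we determine the dimension in which the failure begins. Recall that the \emph{Fr\'echet mean} of $x_1,\dots,x_n$ is the point $y$ minimizing $\sum d(x_i,y)^2$.

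\begin{thm}[Theorem \ref{thm:cone}, Corollary \ref{cor:tree}]\leavevmode
\begin{itemize}
\item In an orthant space of dimension at most $2$, and so in $\cT_m$ for $m\le4$, the convex hull of a finite set is compact and is reached in finitely many steps.
\item For each $m\ge5$, there are three points of $\cT_m$ whose convex hull is not closed and does not contain their Fr\'echet mean. For $m=5$, this holds for a non-empty open set of triples.
\end{itemize}
\end{thm}

The first part holds for all CAT(0) cones over finite graphs. Lubiw, Maftuleac and Owen \cite{LMO20} compute closed convex hulls in these spaces by linear programming. What we add is that no closure has to be taken.

\subsection{}
An orthant space has a single vertex. When several vertices are allowed, closedness fails already in dimension $2$, even in the most symmetric complexes. By a \emph{thick Euclidean building} we mean a finite product of metric realizations of thick buildings of irreducible affine type.

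\begin{thm}[Theorem \ref{thm:building}]
Let $X$ be a thick Euclidean building. The convex hulls of all finite subsets of $X$ are closed if and only if $X$ is a tree.
\end{thm}

Goodwin \cite{Go26} and Lytchak \cite{Ly26} recently constructed finite subsets of CAT(0) spaces whose \emph{closed} convex hulls are not compact. Their spaces cannot be locally compact. In an orthant space, or in a locally finite building, $\cconv(S)$ is compact for finite $S$, and the question is whether it equals $\conv(S)$.

Both of our configurations have precedents in other subjects. The three-bladed set of Section \ref{sec:tree} is shaped like Kendall's propeller \cite{Ke92}. The polygon of Section \ref{sec:building} adapts the four-point configuration from the theory of separate convexity \cite{AH86,Ta93}; see also \cite{Ko03} for non-closed lamination convex hulls.

The standard facts (A1)--(A6) about CAT(0) spaces are stated in Appendix \ref{app}.

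\section{Non-closed geodesic triangles in tree space}\label{sec:tree}

We look for a convex cone which stays convex when its apex is removed, and for three points of the cone whose Fr\'echet mean is the apex.

\subsection{Geodesics through an octant}\label{ss:setup}
We identify the vertices of $\Omega$ with the corresponding unit vectors of $\cF_\Omega$.

If $\Omega'$ is a full subcomplex of $\Omega$, setting the other coordinates to zero gives a retraction $\cF_\Omega\to\cF_{\Omega'}$ which does not increase lengths. Hence $\cF_{\Omega'}$ is isometrically embedded and convex.

Suppose $\Omega$ contains a triangle $\{e_1,e_2,e_3\}$ and non-empty simplices $\tau_1,\tau_2,\tau_3$, each disjoint from the triangle, such that
\begin{itemize}
\item[($*$)] $\tau_i\cup\{e_i\}$ is a simplex, and no vertex of $\tau_i$ is adjacent to $e_j$ for $j\ne i$.
\end{itemize}
Write $\cO$ for the octant spanned by $e_1,e_2,e_3$. Throughout, $\{i,j,k\}=\{1,2,3\}$.

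\begin{lem}\label{lem:geod}
Let $x=se_i+v$, where $s>0$ and $0\ne v\in\cO_{\tau_i}$.

(1) Let $y=s'e_i+w$ be a non-zero point of $\cO$, where $w\in\cO_{\{e_j,e_k\}}$. Then $[x,y]$ is the broken line through $he_i$, and
$$
h=\frac{s|w|+s'|v|}{|v|+|w|}>0,\qquad d(x,y)^2=(s-s')^2+(|v|+|w|)^2.
$$

(2) Let $y=s'e_j+v'$, where $0\ne v'\in\cO_{\tau_j}$, and assume $ss'>|v||v'|$. Then $[x,y]$ is the broken line through $he_i$ and $h'e_j$, where
$$
h=\frac{ss'-|v||v'|}{s'+|v|}>0,\qquad h'=\frac{ss'-|v||v'|}{s+|v'|}>0.
$$
Moreover $d(x,y)^2=(s+|v'|)^2+(s'+|v|)^2$.
\end{lem}

\begin{proof}
(1) By ($*$), the orthant space of the full subcomplex on $\tau_i\cup\{e_1,e_2,e_3\}$ is the product of $\bR_{\ge0}e_i$ with the one-point union of $\cO_{\tau_i}$ and $\cO_{\{e_j,e_k\}}$. In the second factor, the geodesic from $v$ to $w$ passes through $0$ and has length $|v|+|w|$. Both formulas follow.

(2) Unfold the quadrants spanned by $(v,e_i)$, $(e_i,e_j)$ and $(e_j,v')$ into the plane, so that $x=(s,-|v|)$ and $y=(-|v'|,s')$. The straight segment joining these points meets the axes at $(h,0)$ and $(0,h')$. By (1), its part from $x$ to $h'e_j$ is a geodesic of $\cF_\Omega$, and so is its part from $he_i$ to $y$. It is therefore a local geodesic, and (A1) applies.
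\end{proof}

\begin{thm}\label{thm:triangle}
Let $x_i=a_ie_i+v_i$ for $i=1,2,3$, where $v_i\in\cO_{\tau_i}$. Put $r_i=|v_i|$, and assume
$$
\max_i r_i<\min_i a_i,\qquad \max_i a_i<\sqrt2\,\min_i r_i. \eqno(\dagger)
$$
Then the Fr\'echet mean of $x_1,x_2,x_3$ is $0$, and $0\notin\conv(x_1,x_2,x_3)$. In particular, this convex hull is not closed.
\end{thm}

\begin{proof}
Let $S_i$ be the planar sector spanned by $e_i$ and $x_i$, and put
$$D=\cO\cup S_1\cup S_2\cup S_3.$$
Since $r_i<a_i$, each point of $S_i\setminus\cO$ has the form $se_i+v$ with $0<|v|<s$.

We claim that $D\setminus\{0\}$ is convex. The sets $\cO\setminus\{0\}$ and $S_i\setminus\{0\}$ are convex. Any pair of points not lying in one of them is covered by Lemma \ref{lem:geod}. In that case the breakpoints of the geodesic are non-zero points of the axes, so each of its pieces lies in one of these four sets. This proves the claim, and shows that $0\notin\conv(x_1,x_2,x_3)$.

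Put $F(y)=\sum_i d(x_i,y)^2$. By (A5), the Fr\'echet mean lies in $\cconv(x_1,x_2,x_3)$, which is contained in $D$. So it suffices to prove $F(y)>F(0)$ for $y\in D\setminus\{0\}$.

If $y=\sum y_ie_i\in\cO$, then Lemma \ref{lem:geod}(1) gives
\begin{align*}
F(y)-F(0)&=3|y|^2+2\sum_i\Bigl(r_i\sqrt{y_j^2+y_k^2}-a_iy_i\Bigr)\\
&\ge 3|y|^2+2\sum_i y_i\Bigl(\frac{r_j+r_k}{\sqrt2}-a_i\Bigr).
\end{align*}
If $y=se_i+v\in S_i\setminus\cO$, then $d(x_i,y)^2=(a_i-s)^2+(r_i-|v|)^2$. Lemma \ref{lem:geod}(2) computes the other two distances, and we get
$$
F(y)-F(0)=3|y|^2+2s(r_j+r_k-a_i)+2|v|(a_j+a_k-r_i).
$$
Both expressions are positive by ($\dagger$).
\end{proof}

\subsection{Tree space}
The vertices of the flag complex of $\cT_m$ are the splits of $\{1,\dots,m+1\}$ into two parts of size at least $2$, the label $m+1$ being the root. Two splits are adjacent if some part of one is disjoint from some part of the other. Recording the part without the root, we can also regard vertices as proper subsets of $\{1,\dots,m\}$ of size at least $2$. These are adjacent when they are nested or disjoint.

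\begin{cor}\label{cor:tree}
For each $m\ge5$, some geodesic triangle of $\cT_m$ is not closed and omits the Fr\'echet mean of its three generators. For $m=5$, this holds for a non-empty open set of triples.
\end{cor}

\begin{proof}
Let $m=5$, and write $ab$ for the split of $\{1,\dots,6\}$ with one part $\{a,b\}$. Two distinct splits of this form are adjacent exactly when the two pairs are disjoint. So ($*$) holds for
$$
e_1=12,\quad e_2=34,\quad e_3=56,
$$
$$
\tau_1=\{35,46\},\quad \tau_2=\{15,26\},\quad \tau_3=\{13,24\}.
$$
The simplices $\tau_i\cup\{e_i\}$ are maximal, so the interiors of their orthants are open in $\cT_5$. Condition ($\dagger$) defines a non-empty open subset of the product of these interiors, and Theorem \ref{thm:triangle} applies to it.

For $m>5$, the second description shows that the complex of $\cT_5$ is a full subcomplex of that of $\cT_m$. Thus $\cT_5$ is closed and convex in $\cT_m$. By (A5), hulls and means of points of $\cT_5$ are the same in both spaces.
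\end{proof}

\subsection{Example}
One can watch the hull approach the origin. Give $x_i$ the edge length $6$ on $e_i$, and the lengths $3$ and $4$ on the two splits in $\tau_i$. Then $a_i=6$ and $r_i=5$, so ($\dagger$) holds. By Lemma \ref{lem:geod}(2), the geodesic $[x_i,x_j]$ passes through $e_i$ and $e_j$.

Suppose the hull contains $he_1$, $he_2$ and $he_3$. It then contains the geodesic from $x_i$ to $\frac h2(e_j+e_k)$. By Lemma \ref{lem:geod}(1), this crosses the $i$-th axis at height
$$
\frac{6h}{5\sqrt2+h}<0.85\,h.
$$
Repeating the step gives points of the hull which converge to the star tree $0$. By Theorem \ref{thm:triangle}, no finite sequence of geodesics reaches it.

\section{Convex hulls in two-dimensional cones}\label{sec:cone}

In this section we show that dimension $3$ was needed above.

\begin{thm}\label{thm:cone}
Let $L$ be a finite metric graph in which every embedded circle has length at least $2\pi$. Let $X$ be the Euclidean cone over $L$, and let $S\subset X$ be finite.

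Then $\conv(S)$ is a finite union of compact convex polygons, possibly degenerate, and $\conv(S)=g^n(S)$ for some $n$.
\end{thm}

An orthant space of dimension at most $2$ is of this form, with $L$ a triangle-free graph whose edges have length $\pi/2$.

The plan is to show that each corner of $\cconv(S)$, other than the apex and the points of $S$, lies on a geodesic between two other corners. We then rule out circular dependencies among the corners by a quantity which increases strictly.

\subsection{Open books}
An \emph{open book} is a family of Euclidean half-planes, the \emph{pages}, glued along their boundary line, the \emph{spine}. We use coordinates $(s,t)$ on each page, where $s$ runs along the spine and $t\ge0$ is the distance to it.

\begin{lem}\label{lem:book}
Let $f$ be the function on an open book which equals $\alpha s+\beta_Ft+\gamma$ on the page $F$. Assume $\beta_F+\beta_{F'}\le0$ whenever $F\ne F'$. Then $f$ is concave. If $f$ is affine along a geodesic which crosses the spine from $F$ to $F'$, then $\beta_F+\beta_{F'}=0$.
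\end{lem}

\begin{proof}
A geodesic lies in one page, or in the plane formed by two pages $F,F'$. Where it crosses the spine, the derivative of $f$ jumps by a positive multiple of $\beta_F+\beta_{F'}$.
\end{proof}

\subsection{The corners of the closed hull}
We may assume $S\ne\emptyset$. Put $H=\conv(S)$ and $K=\cconv(S)$. The set $K$ is compact. We first deal with the apex $0$.

\begin{lem}\label{lem:apex}
If $0\in K$, then $0\in H$.
\end{lem}

\begin{proof}
Assume $0\notin H$, and let $D\subset L$ be the set of directions of points of $H$. By (A6), any two points of $D$ are at distance less than $\pi$, and $D$ contains the shortest arc between them. By the hypothesis on $L$, an embedded arc of length $\pi$ is a shortest path. So $D$ contains no embedded circle.

It follows that the shortest arcs between the directions of points of $S$ form a compact tree. Every embedded arc of this tree is a shortest arc of $L$, so the tree has diameter less than $\pi$. Its centre $\xi$ is then at distance less than $\pi/2$ from all of its points.

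The function
$$b(x)=|x|\cos\min\bigl(\pi,d_L(x/|x|,\xi)\bigr),\qquad b(0)=0,$$
is the negative of the Busemann function of the ray through $\xi$. It is concave by (A4), and positive on $S$. Hence $b\ge\min_S b>0$ on $K$, and $0\notin K$.
\end{proof}

Subdivide $L$ so that all edges are shorter than $\pi/2$, and so that the direction of each non-zero point of $S$ is a vertex. A vertex $v$ gives a \emph{ray} $R_v$. An edge gives a \emph{sector}, which is flat and convex. Put $I_v=K\cap R_v$; this is empty or a compact interval. We call the endpoints of the intervals $I_v$ the \emph{corners}. There are finitely many.

\begin{lem}\label{lem:polygon}
Let $\Sigma$ be the sector bounded by $R_v$ and $R_w$. Then $K\cap\Sigma$ is the polygon $P_\Sigma:=\conv(I_v\cup I_w)$.
\end{lem}

\begin{proof}
We show $g^n(S)\cap\Sigma\subset P_\Sigma$ by induction on $n$. The case $n=0$ holds by the choice of subdivision. For $x,y\in g^n(S)$, the set $[x,y]\cap\Sigma$ is empty or a segment. Each end of this segment is $x$, is $y$, or lies in $I_v\cup I_w$. So the segment lies in $P_\Sigma$.

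Since $P_\Sigma$ is compact and $\Sigma\setminus(R_v\cup R_w)$ is open in $X$, we get $K\cap\Sigma\subset P_\Sigma$. The other inclusion is clear.
\end{proof}

A \emph{side} is an edge of some $P_\Sigma$ which is not contained in a ray. Here a segment counts as its own edge. A side joins two non-zero corners.

Let $z\in R_v$ be a non-zero corner. Near $z$, the space $X$ is an open book whose pages come from the sectors containing $R_v$. Centre the coordinates $(s,t)$ at $z$, and choose the sign of $s$ so that $I_v\subset\{s\ge0\}$.

Call a sector $\Sigma\supset R_v$ \emph{active} if $P_\Sigma\not\subset R_v$. For such a sector, let $c_\Sigma$ be the least value of $s/t$ at a vertex of $P_\Sigma$ with $t>0$. Then
$$P_\Sigma\subset\{s\ge c_\Sigma t\},$$
and $P_\Sigma\cap\{s=c_\Sigma t\}$ is a side ending at $z$. We call it the \emph{leading side} of $\Sigma$ at $z$. The leading sides of two distinct active sectors form a geodesic if $c_\Sigma+c_{\Sigma'}=0$.

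\begin{lem}\label{lem:corner}
Let $z$ be a non-zero corner which is not in $S$.

(1) We have $c_\Sigma+c_{\Sigma'}\ge0$ for any two distinct active sectors.

(2) Equality holds for at least one such pair.

(3) Every side ending at $z$ is a leading side at $z$.
\end{lem}

\begin{proof}
(1) For small $t>0$, the midpoint of $(c_\Sigma t,t)\in P_\Sigma$ and $(c_{\Sigma'}t,t)\in P_{\Sigma'}$ is the point of the spine with $s=(c_\Sigma+c_{\Sigma'})t/2$. This point lies in $I_v$.

(2) Suppose there is no such pair. For small $\eta>0$, define $f=s-(c_\Sigma-\eta)t$ on each active page, and $f=s$ on the spine. Let $B$ be a small closed ball about $z$ which misses $S$. By Lemma \ref{lem:book}, $f$ is concave on $K\cap B$. It vanishes at $z$ and is positive at all other points of $K\cap B$.

Choose $\varepsilon>0$ smaller than every value of $f$ on the compact set $K\cap\partial B$. The set $U=\{x\in K\cap B: f(x)<\varepsilon\}$ is open in $K$. Suppose a geodesic with ends in $K\setminus U$ meets $U$. It then has a subsegment in $B$ with $f\ge\varepsilon$ at both ends and $f<\varepsilon$ inside, contrary to concavity. So $K\setminus U$ is a closed convex set which contains $S$ but not $z$. This contradicts the definition of $K$.

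(3) Let the side lie in $\Sigma$, which is then active. If $I_v\ne\{z\}$, the two edges of $P_\Sigma$ at $z$ are $I_v$ and the leading side.

Suppose $I_v=\{z\}$. By (2), there is an active sector $\Sigma'\ne\Sigma$. For $(s,t)\in P_\Sigma$ near $z$, the midpoint of $(s,t)$ and $(c_{\Sigma'}t,t)\in P_{\Sigma'}$ lies in $I_v$. Hence $s=-c_{\Sigma'}t$. So $P_\Sigma$ is a segment, and it equals its leading side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
A \emph{chord} is a geodesic which is a non-empty union of sides. There are finitely many chords. A chord $\gamma$ misses $0$, so by (A6) it develops to a straight segment in the plane. Let $\delta(\gamma)$ be the distance from the apex to the line containing this segment. If $\gamma$ contains the leading side of $\Sigma$ at $z$, then
$$
\delta(\gamma)=\frac{|z|}{\sqrt{1+c_\Sigma^2}}. \eqno(\ddagger)
$$

\paragraph{Claim}
Let $\gamma$ be a maximal chord, and let $z\notin S$ be an end of $\gamma$. Then $z$ lies on a maximal chord $\gamma'$ with $\delta(\gamma')>\delta(\gamma)$.

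\medskip
By Lemma \ref{lem:corner}(3), $\gamma$ ends with the leading side of an active sector $\Sigma$. Let $\Sigma_1\ne\Sigma$ be active. If $c_\Sigma+c_{\Sigma_1}=0$, we could prolong $\gamma$ by the leading side of $\Sigma_1$, using (A1). So Lemma \ref{lem:corner}(1) gives $c_\Sigma+c_{\Sigma_1}>0$.

By Lemma \ref{lem:corner}(2), there are distinct active sectors $\Sigma',\Sigma''$ with $c_{\Sigma'}=-c_{\Sigma''}$. By the previous paragraph, neither of them is $\Sigma$, and $c_\Sigma>|c_{\Sigma'}|$. Let $\gamma'$ be a maximal chord containing their two leading sides. The claim now follows from ($\ddagger$).

By descending induction on $\delta$, both ends of every maximal chord lie in $H$. So all chords lie in $H$. By Lemma \ref{lem:corner}(2) and Lemma \ref{lem:apex}, all corners lie in $H$, and hence in $g^n(S)$ for some $n$. Finally, Lemma \ref{lem:polygon} gives $K=g^{n+2}(S)=H$.
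\end{proof}

\section{Convex hulls in Euclidean buildings}\label{sec:building}

The function $\delta$ exists because all branching lines of a cone pass through one point. Without this constraint, corners can depend on each other cyclically.

\subsection{Pinwheels}
Let $X$ be a two-dimensional CAT(0) Euclidean polyhedral complex with finitely many shapes of cells. Let $A\subset X$ be a convex subcomplex isometric to $\bR^2$.

\begin{dfn}
A \emph{pinwheel} is a convex polygon $P\subset A$, with consecutive corners $x_i$ $(i\in\mathbb{Z}/n$, $n\ge3)$, such that
\begin{itemize}
\item[(i)] $\partial P$ contains no vertex of $X$;
\item[(ii)] each $x_i$ lies on an edge $E_i$ of $X$ which bounds at least three faces;
\item[(iii)] $E_i$ divides the interior angle of $P$ at $x_i$ into an angle $\theta_i^-$ next to $[x_{i-1},x_i]$ and an angle $\theta_i^+$ next to $[x_i,x_{i+1}]$, where $0<\theta_i^-<\theta_i^+$.
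\end{itemize}
\end{dfn}

Since $\theta_i^-+\theta_i^+<\pi$, we have
\begin{equation}\label{eq:angles}
\sin\theta_i^-<\sin\theta_i^+,\qquad \frac{2}{\sin\theta_i^-}>\cot\theta_i^->|\cot\theta_i^+|.
\end{equation}
The sides of $P$ are transverse to the edges of $X$. Indeed, a side which overlaps an edge would lie inside that edge by (i), contrary to (iii).

\begin{prop}\label{prop:pinwheel}
Let $P$ be a pinwheel with $n$ corners. There is a set $S\subset X$ of $n$ points such that $P\subset\cconv(S)$ and $\partial P\cap\conv(S)=\emptyset$.
\end{prop}

\begin{proof}
Let $\rho:X\to A$ be the nearest point projection, and put $h=d(\cdot,A)$. Let $\ell_j:A\to\bR$ be the signed distance to the line through $x_j$ and $x_{j+1}$, non-negative on $P$. Put
$$f_j=\ell_j\circ\rho-2h.$$

By (i), each $z\in\partial P$ is the centre of an open ball $B_z$ which is either a flat disc in $A$, or a ball in an open book with $z$ on the spine. In the second case, two pages lie in $A$, and $\rho(s,t)=(s,0)$ on the others. The coefficients of $t$ in $f_j$ are then $\beta,-\beta,-2,-2,\dots$ for some $|\beta|\le1$. By Lemma \ref{lem:book}, each $f_j$ is concave on each $B_z$.

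Choose the balls $B_{x_i}$ pairwise disjoint, and so small that $f_j>0$ on $B_{x_i}$ for $j\ne i-1,i$. In $B_{x_i}$, centre the coordinates at $x_i$ and let $s$ increase into $P$. Denote by $F_i^\pm$ the page in $A$ containing the angle $\theta_i^\pm$, and choose a third page $F_i$.

Fix $\varepsilon>0$ so small that the closed $3\varepsilon$-neighbourhood of $\partial P$ is covered by the balls $B_z$, and that each triangle
$$
Q_i=\{(s,t)\in F_i:\ t\le\varepsilon,\ -t\cot\theta_i^+\le s\le 2t/\sin\theta_i^-\}
$$
lies in $B_{x_i}$. Put $p_i=(-\varepsilon\cot\theta_i^+,\varepsilon)\in Q_i$ and $S=\{p_1,\dots,p_n\}$.

The broken line $p_i,x_i,x_{i+1}$ is straight at $x_i$, so it is a geodesic. The distance to $K=\cconv(S)$ is convex by (A2) and vanishes at $p_i$. Hence
$$d(x_i,K)\le\lambda_i\,d(x_{i+1},K)\qquad\text{for some }0<\lambda_i<1.$$
Going once around the polygon, we find that all $x_i$ lie in $K$. Thus $P\subset K$.

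For the second assertion, define
$$
C_0=\{h\le\varepsilon\}\cap\bigcap_j\{f_j\ge0\},\qquad C=C_0\cup Q_1\cup\dots\cup Q_n.
$$
Since $S\subset C\setminus\partial P$, it suffices to show that $C\setminus\partial P$ is convex.

\paragraph{Claim} $C$ is convex.

\medskip
The set $C$ is closed. It is connected, because $[y,\rho(y)]\subset C_0$ and $\rho(y)\in P$ for $y\in C_0$, and because $x_i\in Q_i$. By (A3), we only need to check convexity near each $y\in C$.

Inside $B_{x_i}$, the set $C$ is defined by $h\le\varepsilon$ and $u_i\ge0$. Here $u_i=s-c_Ft$ on the page $F$, with
$$
c_F=\begin{cases}
\cot\theta_i^+ & \text{if } F=F_i^+,\\
-\cot\theta_i^+ & \text{if } F=F_i,\\
\cot\theta_i^- & \text{if } F=F_i^-,\\
2/\sin\theta_i^- & \text{for all other pages.}
\end{cases}
$$
By \eqref{eq:angles}, $c_F+c_{F'}\ge0$ for $F\ne F'$, with equality only for the pair $\{F_i,F_i^+\}$. So $u_i$ is concave. As $h$ is convex, $C\cap B_{x_i}$ is convex.

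If $y$ lies in none of the balls $B_{x_i}$, then $C=C_0$ near $y$. If all $f_j(y)$ are positive, $C$ agrees near $y$ with the convex set $\{h\le\varepsilon\}$. Otherwise $\rho(y)$ is within $2\varepsilon$ of $\partial P$, so $y$ lies in some $B_z$, where all the $f_j$ are concave. This proves the claim.

\medskip
Now let $\gamma\subset C$ be a geodesic with an interior point $z\in\partial P$. A non-negative concave function on a segment which vanishes at an interior point vanishes identically. We use this, with Lemma \ref{lem:book}, in two cases.

(a) Suppose $z$ lies in the open side $(x_j,x_{j+1})$. Then $C=C_0$ near $z$, so $f_j=0$ on $\gamma$ near $z$. If $z$ lies on a spine, then $\gamma$ does not run along it, since the side is transverse to it. So $\gamma$ crosses between two pages whose coefficients sum to zero, and these are the two pages in $A$. Thus, whether or not $z$ is on a spine, $\gamma$ coincides near $z$ with the side.

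(b) Suppose $z=x_j$. Then $u_j=0$ on $\gamma$ near $z$, so $\gamma$ crosses the spine between $F_j$ and $F_j^+$. Thus $\gamma$ coincides near $z$ with $[p_j,x_{j+1}]$.

In both cases, one half of $\gamma$ leaves $z$ along $[z,x_{j+1}]$. Let $z'$ be the last point up to which it follows this segment. If $z'$ were interior to $\gamma$, then (a) would force $z'=x_{j+1}$. But $\gamma$ would then reach $x_{j+1}$ through $F_{j+1}^-$, contrary to (b). So $z'$ is an end of $\gamma$.

Hence a geodesic in $C$ which meets $\partial P$ has an end on $\partial P$. This says that $C\setminus\partial P$ is convex.
\end{proof}

\subsection{Buildings}

\begin{lem}\label{lem:exist}
An apartment $A$ of a thick two-dimensional Euclidean building contains a pinwheel with four corners. If its walls have at least three directions, it contains a pinwheel with three corners.
\end{lem}

\begin{proof}
We regard directions of lines as elements of $\bR/\pi\mathbb{Z}$. Number the corners of a convex polygon anticlockwise. The interior angle at $x_i$ is then the arc of directions running anticlockwise from that of $[x_i,x_{i+1}]$ to that of $[x_{i-1},x_i]$.

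Choose two, respectively three, distinct wall directions $\omega_a$, and a small $\eta>0$. Take a parallelogram, respectively a triangle, whose sides have the directions $\omega_a+\eta$. Its angles do not depend on $\eta$. At each corner, a line with one of the directions $\omega_a$ enters the polygon at the angle $\theta^-=\eta$. For small $\eta$ we have $\theta^-<\theta^+$.

The walls in each direction form a periodic family. So, after dilating the polygon, we can move each corner a bounded distance onto a wall of the required direction. If the dilation factor is large, convexity and the strict inequalities are preserved. Finally, slide the corners slightly along their walls so that the boundary misses all vertices. Condition (ii) holds because the building is thick.
\end{proof}

\begin{thm}\label{thm:building}
Let $X$ be a thick Euclidean building.

(1) If $\dim X=1$, the convex hull of every finite set is closed.

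(2) If $\dim X\ge2$, some set of at most four points has a non-closed convex hull. If $X$ is not a product of two trees, three points suffice.
\end{thm}

\begin{proof}
(1) In a tree, $\conv(S)=g(S)$.

(2) In dimension $2$, apply Lemma \ref{lem:exist} and Proposition \ref{prop:pinwheel}. The walls have at least three directions unless $X$ is a product of two trees.

Now let $\dim X\ge3$, and suppose $X$ is not a product of trees. In an apartment, choose two walls which are neither parallel nor orthogonal, and let $Z$ be their intersection. The union of the flats parallel to $Z$ is closed and convex. It splits as $Z\times X'$, where the transverse building $X'$ is a thick two-dimensional Euclidean building whose walls come from the walls of $X$ parallel to $Z$ \cite[\S\S4.8--4.9]{KL97}. Reflecting one chosen wall in the other gives a third wall direction. So the two-dimensional case provides three points in a copy of $X'$.

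Finally, let $X$ be a product of at least three trees. After rescaling, it contains a closed convex copy of $T^3$, where $T$ is a tripod whose legs are numbered $1,2,3$ and have length $2$. Let $y_j\in T^3$ have all its coordinates on leg $j$, the $j$-th at distance $2$ from the centre and the others at distance $1$.

In the $i$-th factor, let $b_i$ be the distance to the centre, counted positively on leg $i$ and negatively on the other legs. The function $b=b_1+b_2+b_3$ is concave. It vanishes at each $y_j$, and equals $1$ at the midpoint of any two of them. So $\{b>0\}\cup\{y_1,y_2,y_3\}$ is convex, and it omits the centre $o$ of $T^3$.

Fr\'echet means in a product are computed in each factor. Moving a distance $t$ from the centre of a factor increases the sum of squared distances by $3t^2$ or $3t^2+4t$. So $o$ is the Fr\'echet mean of the $y_j$, and it lies in their closed convex hull by (A5).
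\end{proof}

\subsection{}
The four points found in a product of two trees lie in a product of two finite subtrees. So Theorem \ref{thm:cone} does not extend from cones to finite CAT(0) square complexes. We do not know whether three points in a product of two trees can have a non-closed convex hull.

\appendix
\section{Appendix: Facts about CAT(0) spaces}\label{app}

Let $X$ be a complete CAT(0) space.

\begin{itemize}
\item[(A1)] Geodesics in $X$ are unique and depend continuously on their ends. Local geodesics are geodesics, and balls are convex \cite[II.1.4]{BH99}. In particular, the closure of a convex set is convex.

\item[(A2)] The nearest point projection to a non-empty closed convex set does not increase distances, and the distance to that set is a convex function \cite[II.2.4, II.2.5]{BH99}.

\item[(A3)] A closed, connected, locally convex subset of $X$ is convex \cite{BW12}; compare \cite[II.4.14]{BH99}.

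\item[(A4)] Busemann functions are convex \cite[II.8.22]{BH99}.

\item[(A5)] A non-empty finite set $S$ has a unique Fr\'echet mean \cite[\S4]{St03}. It lies in $\cconv(S)$, because projecting to $\cconv(S)$ does not increase the distance to any point of $S$.

\item[(A6)] The Euclidean cone over a graph $L$ as in Theorem \ref{thm:cone} is CAT(0). If the directions of two non-zero points are at distance at least $\pi$, the geodesic between them passes through the apex. Otherwise it is a straight segment in the flat sector over the unique shortest arc between their directions \cite[I.5.10, II.3.14]{BH99}.
\end{itemize}

\end{document}
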